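\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\may}[1]{\langle #1\rangle}
\newcommand{\wmay}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\act}{\textsc{act}}
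\newcommand{\pred}{\textsc{pred}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Alw}{\mathrm{Alw}}

\title{Optimal Bounds for Modal Logics of\\ Nominal Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parrow, Borgstr\"om, Eriksson, Gutkovas and Weber proved their nominal Hennessy-Milner logic adequate and expressively complete, provided that the bound $\kappa$ on conjunctions is uncountable and exceeds the number of states. We replace this hypothesis by optimal ones. Adequacy only needs $\kappa$ to exceed the branching, counted in orbits, of one of the two states compared. For every state we find the exact size of the least formula that characterises it among all systems. We extend expressive completeness to properties of all systems at once, and show that the optimal bound on the formulas is a Hanf number. Finally we settle the open problem of whether state predicates in weak formulas can be translated into actions independently of the system: this is possible if and only if $\kappa$ is strongly inaccessible.
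\end{abstract}

\section{Introduction}

A modal logic is \emph{adequate} if it separates exactly the states that are not bisimilar, and \emph{expressively complete} if it defines every property that respects bisimilarity. Parrow et al.~\cite{PBE} established both for nominal transition systems, a framework that covers the pi-calculus and many of its descendants. Their logic has infinite, finitely supported conjunctions. In this paper we determine how large these conjunctions have to be.

\topic{The cardinal bound}
The logic $\A_\kappa$ of \cite{PBE} allows fewer than $\kappa$ conjuncts, and the main theorems assume $\kappa>\aleph_0$ and $\kappa>|\textsc{states}|$. This hypothesis is global. Adding unrelated states to a system forces a larger logic, and finitely presentable formulas are not covered at all.

\topic{Dependence on the system}
The formula that \cite{PBE} provides for a property is built from the whole state space, and is only guaranteed to be correct there. This leads to an open problem \cite[\S8.3]{PBE}. If state predicates are encoded as actions on self-loops, then expressive completeness turns each weak formula into a weak formula about the encoded system. Can this be done by induction on formulas, or at least independently of the system? Parrow et al.\ suggest that the answer may depend on $\kappa$.

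\topic{Contributions}
We count conjuncts in orbits under name permutation. This changes nothing for uncountable $\kappa$ and makes $\kappa=\aleph_0$ meaningful. The size of a formula is its number of subformulas, rounded up to an infinite cardinal.
\begin{enumerate}
\item $\A_\kappa$ separates $P$ from every non-bisimilar state of every system, as soon as each state reachable from $P$ has fewer than $\kappa$ orbits of derivatives per action, up to bisimilarity (Theorem~\ref{thm:adequacy}). It is expressively complete for every system with fewer than $\kappa$ orbits of bisimilarity classes (Theorem~\ref{thm:complete}). Both bounds are sharp for every regular $\kappa\ge\aleph_0$.
\item The least size of a formula that characterises $P$ among all systems is exactly $\sigma+r(P)$. Here $\sigma$ counts the actions and predicates, and $r(P)$ counts the bisimilarity classes reachable from $P$. The upper bound holds for every finitely supported set of states (Theorem~\ref{thm:char}).
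\item Two classes of states that are describable in $L_{\lambda^+\omega}$ and have no bisimilar members are separated by a single formula, if one of them is finitely supported. Its size is below the Hanf number of $L_{\lambda^+\omega}$, and no smaller bound is valid (Theorem~\ref{thm:uniform}). For regular uncountable $\kappa$, it follows that $\A_\kappa$ is the bisimulation-invariant fragment of $L_{\kappa\omega}$ if and only if $\kappa$ is strongly inaccessible.
\item State predicates in weak formulas can be replaced by actions through an inductive translation of exponential cost (Theorem~\ref{thm:translation}). For uncountable $\kappa$, a system-independent translation within $\A_\kappa$ exists if and only if $\kappa$ is strongly inaccessible (Corollary~\ref{cor:open}).
\end{enumerate}
The positive results in (1)--(3) also hold for weak bisimilarity.

\topic{Exposition}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:main} treats adequacy and expressive completeness, and Section~\ref{sec:uniform} treats properties of all systems at once. Section~\ref{sec:weak} transfers the results to weak bisimilarity, and Section~\ref{sec:predicates} solves the translation problem. Related work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} says what remains open.

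\section{Background on nominal sets}\label{sec:background}

We work in ZFC and follow \cite{Pitts}. There are countably many names, infinitely many of each sort. Let $G$ be the countable group of finite sort-preserving permutations of names, and let $G_N$ be the subgroup fixing each name in $N$. A set $N$ \emph{supports} $x$ if $G_N$ fixes $x$. In a \emph{nominal set} each element $x$ has a least finite support $\supp(x)$. We write $N\fresh x$ for $N\cap\supp(x)=\emptyset$. An object with empty support is \emph{equivariant}. Equivariant functions do not enlarge supports.

Let $\kappa$ be an infinite cardinal and let $X$ be a subset of a nominal set, supported by a finite set $N$. We say that $X$ has \emph{fewer than $\kappa$ orbits} if it is a union of fewer than $\kappa$ orbits of $G_N$. The choice of $N$ is immaterial. Indeed, for finite $M\supseteq N$ the $G_M$-orbit of $\pi\cdot x$ depends only on which names of $\supp(x)$ are sent by $\pi$ to which names of $M$, so each $G_N$-orbit splits into finitely many $G_M$-orbits. Hence the condition is inherited by finitely supported subsets. For uncountable $\kappa$ it just says $|X|<\kappa$, and for $\kappa=\aleph_0$ it says that $X$ is orbit-finite.

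Actions $\alpha$ will carry an equivariantly chosen set $\bn(\alpha)\subseteq\supp(\alpha)$ of binding names. Pairs $(\alpha,x)$ and $(\alpha',x')$ are \emph{alpha-equivalent} if some permutation that fixes each name in $\supp(\alpha,x)\setminus\bn(\alpha)$ maps the first to the second.

\begin{lem}\label{lem:alpha}
If $(\alpha,x)$ and $(\alpha',x')$ are alpha-equivalent and $\bn(\alpha),\bn(\alpha')\fresh y$, then some $\pi\in G_{\supp(y)}$ maps $(\alpha,x)$ to $(\alpha',x')$.
\end{lem}
\begin{proof}
Let $\rho$ witness the equivalence. It maps $\bn(\alpha)$ onto $\bn(\alpha')$ and fixes the rest of $\supp(\alpha,x)$. So the map that is $\rho$ on $\supp(\alpha,x)$ and the identity on $\supp(y)$ is well defined and injective. Extend it to a permutation.
\end{proof}

\section{Nominal transition systems and Hennessy-Milner logic}\label{sec:main}

\subsection{Basic definitions}

We recall the setting of \cite[\S3.1]{PBE}. Fix a \emph{signature}, consisting of nominal sets $\pred$ of state predicates and $\act$ of actions, together with $\bn$. Put
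\[\sigma=\aleph_0+|\pred|+|\act|.\]

\begin{defi}
A \emph{system} $\T$ has a nominal set of states, an equivariant relation $\vdash$ between states and predicates, and an equivariant set of transitions. A transition consists of a state $P$ and the alpha-equivalence class of a pair $(\alpha,P')$ of an action and a state.
\end{defi}

We write $P\trans{\alpha}P'$, and call $P'$ an \emph{$\alpha$-derivative} of $P$, only for representatives with $\bn(\alpha)\fresh P$. Every transition has such representatives. By Lemma~\ref{lem:alpha}, giving the transitions amounts to giving an equivariant set of triples $(P,\alpha,P')$ with $\bn(\alpha)\fresh P$. States of different systems are compared in the disjoint union.

A \emph{bisimulation} is a symmetric relation $R$ such that $R(P,Q)$ implies two things. First, $P$ and $Q$ satisfy the same predicates. Second, for each representative $(\alpha,P')$ of a transition of $P$ with $\bn(\alpha)\fresh Q$, there is $Q\trans{\alpha}Q'$ with $R(P',Q')$. Bisimilarity $\sim$ is an equivariant equivalence \cite[\S3.1]{PBE}, so its classes in a system form a nominal set.

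Say that $P$ and $Q$ \emph{match on $\alpha$ up to $R$} if every $\alpha$-derivative $P'$ of $P$ has $R(P',Q')$ for some $\alpha$-derivative $Q'$ of $Q$, and every such $Q'$ has $R(P',Q')$ for some such $P'$.

\begin{lem}\label{lem:fresh}
Let $R$ be equivariant. Suppose that whenever $R(P,Q)$, the two states satisfy the same predicates, and there is a finite $N\supseteq\supp(P,Q)$ such that they match up to $R$ on every $\alpha$ with $\bn(\alpha)\cap N=\emptyset$. Then $R\subseteq{\sim}$.
\end{lem}
\begin{proof}
We show that $R\cup R^{-1}$ is a bisimulation. Let $R(P,Q)$, and let $(\alpha,P')$ represent a transition of $P$ with $\bn(\alpha)\fresh Q$. Let $\pi$ swap $\bn(\alpha)$ with names outside $N\cup\supp(\alpha,P')$. Then $P\trans{\pi\cdot\alpha}\pi\cdot P'$, so $Q\trans{\pi\cdot\alpha}Q'$ with $R(\pi\cdot P',Q')$. Since $\pi\cdot Q=Q$, applying $\pi$ gives $Q\trans{\alpha}\pi\cdot Q'$ and $R(P',\pi\cdot Q')$. The other direction is symmetric.
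\end{proof}

\begin{defi}
\emph{Formulas} are given by
\[A\quad::=\quad\textstyle\bigwedge X\quad|\quad\neg A\quad|\quad\varphi\quad|\quad\may{\alpha}A\]
where $X$ is a finitely supported set of formulas, $\varphi\in\pred$, and $\may{\alpha}A$ is taken up to alpha-equivalence of $(\alpha,A)$. The logic $\A_\kappa$ consists of the formulas in which every conjunction has fewer than $\kappa$ orbits.
\end{defi}

We have $P\models\varphi$ if $P\vdash\varphi$. For any representative with $\bn(\alpha)\fresh P$, we have $P\models\may{\alpha}A$ if some $\alpha$-derivative of $P$ satisfies $A$. The Boolean connectives have their usual meaning, and $[\alpha]A=\neg\may{\alpha}\neg A$. We use two facts from \cite[\S3.1--3.2]{PBE}, neither of which depends on $\kappa$: validity is equivariant, and bisimilar states satisfy the same formulas.

Let $\sub(A)$ be the least equivariant set that contains $A$ and is closed under subformulas. The \emph{size} of $A$ is $\size{A}=\aleph_0+|\sub(A)|$. For regular $\kappa>\aleph_0$, induction shows that $A\in\A_\kappa$ iff $\size{A}<\kappa$. For singular $\kappa$ the logics $\A_\kappa$ and $\A_{\kappa^+}$ are equally expressive, since $\kappa$ orbits can be split into $\operatorname{cf}\kappa$ groups of fewer than $\kappa$ orbits each.

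\begin{lem}\label{lem:small}
For every formula $A$ and state $P$ of $\T$ there is an equivariant set $Y\ni P$ of at most $\size{A}$ states, such that restricting $\T$ to $Y$ preserves the truth values of all members of $\sub(A)$ on $Y$.
\end{lem}
\begin{proof}
Close $\{P\}$ under permutations and under the following step. For each state $U$ obtained, and each representative $\may{\alpha}B$ of a member of $\sub(A)$ with $\bn(\alpha)\fresh U$ and $U\models\may{\alpha}B$, add one $\alpha$-derivative of $U$ that satisfies $B$. A formula has only countably many representatives, so $|Y|\le\size{A}$. Now use induction on formulas.
\end{proof}

\subsection{Logical adequacy}

In this subsection $\kappa$ is any infinite cardinal. Write $P\doteq_\kappa Q$ if $P$ and $Q$ satisfy the same formulas of $\A_\kappa$. This is an equivariant equivalence.

\begin{defi}
A state $P$ is \emph{$\kappa$-narrow} if for every $U$ reachable from $P$ and every $\alpha$, the bisimilarity classes of the $\alpha$-derivatives of $U$ form fewer than $\kappa$ orbits.
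\end{defi}

For example, a state with transitions $P\trans{\tau}P_c$ to terminal states, one for each name $c$ of some sort, is $\aleph_0$-narrow although it is not finitely branching. The next lemma uses the hull construction of \cite[\S3.2]{PBE}, applied once per orbit.

\begin{lem}\label{lem:hull}
Let $X$ be a finitely supported set of states whose bisimilarity classes form fewer than $\kappa$ orbits. If $P\not\doteq_\kappa Q$ for all $Q\in X$, then some $B\in\A_\kappa$ is true in $P$ and false throughout $X$.
\end{lem}
\begin{proof}
Let $N=\supp(P)\cup\supp(X)$. Choose $Q_i\in X$ for $i\in I$, with $|I|<\kappa$, so that each member of $X$ is bisimilar to $\pi\cdot Q_i$ for some $i$ and some $\pi\in G_N$. Choose $B_i\in\A_\kappa$ true in $P$ and false in $Q_i$, and put
\[B=\bigwedge\{\pi\cdot B_i\mid i\in I,\ \pi\in G_N\}.\]
This conjunction is supported by $N$ and has fewer than $\kappa$ orbits. It holds in $P$ because $G_N$ fixes $P$. The conjunct $\pi\cdot B_i$ fails in every state bisimilar to $\pi\cdot Q_i$.
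\end{proof}

\begin{thm}[Adequacy]\label{thm:adequacy}
Let $P$ be $\kappa$-narrow and let $Q$ be any state of any system. Then $P\sim Q$ iff $P\doteq_\kappa Q$.
\end{thm}
\begin{proof}
Let $R$ consist of the pairs $(P,Q)$ with $P$ $\kappa$-narrow and $P\doteq_\kappa Q$. We apply Lemma~\ref{lem:fresh}. The relation is equivariant, and related states satisfy the same predicates. Let $R(P,Q)$ and $\bn(\alpha)\fresh P,Q$, and let $X$ be the set of $\alpha$-derivatives of $P$. Its members are $\kappa$-narrow.
\begin{enumerate}
\item Let $Q\trans{\alpha}Q'$. If $Q'$ were $\doteq_\kappa$-equivalent to no member of $X$, Lemma~\ref{lem:hull} would give a formula $B$ true in $Q'$ and false throughout $X$. Then $\may{\alpha}B$ would separate $Q$ from $P$.
\item Let $P'\in X$. The set $\{U\in X\mid U\not\doteq_\kappa P'\}$ is finitely supported, so Lemma~\ref{lem:hull} gives a formula $B$ true in $P'$ and false throughout this set. Since $P\models\may{\alpha}B$, there is $Q\trans{\alpha}Q'$ with $Q'\models B$. By (1), $Q'\doteq_\kappa U$ for some $U\in X$. Then $U\models B$, and hence $P'\doteq_\kappa U\doteq_\kappa Q'$.\qedhere
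\end{enumerate}
\end{proof}

The classical example of the ordinals shows that the bound is sharp.

\begin{prop}\label{prop:sharp}
Let $\kappa$ be regular and suppose there is an action $a$ with empty support. Then some system with $\kappa$ states has two states that are $\doteq_\kappa$-equivalent but not bisimilar.
\end{prop}
\begin{proof}
The states are the ordinals up to $\kappa+1$, each with empty support. No predicates hold, and $\beta\trans{a}\gamma$ iff $\gamma<\beta$. By induction, distinct ordinals are not bisimilar. For each $A\in\A_\kappa$ there is $\gamma_A<\kappa$ such that all states $\ge\gamma_A$ agree on $A$. For $\may{a}B$ take $\gamma_B+1$. For a conjunction take the supremum over one conjunct from each orbit; this suffices because $B$ and $\pi\cdot B$ hold in the same states. The remaining cases are trivial. Thus $\kappa\doteq_\kappa\kappa+1$.
\end{proof}

\subsection{Expressive completeness}

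As in \cite[\S3.3]{PBE}, a set of states of a system is a \emph{well-formed property} if it is finitely supported and closed under bisimilarity.

\begin{thm}[Expressive completeness]\label{thm:complete}
Let $\kappa$ be infinite. If the bisimilarity classes of $\T$ form fewer than $\kappa$ orbits, then every well-formed property of $\T$ is defined in $\T$ by a formula of $\A_\kappa$.
\end{thm}
\begin{proof}
Let $S$ be well-formed and $N=\supp(S)$. Choose fewer than $\kappa$ states $P_i\in S$ whose classes represent all $G_N$-orbits of classes in $S$. Every state of $\T$ is $\kappa$-narrow. So by Theorem~\ref{thm:adequacy} and Lemma~\ref{lem:hull} there is $B_i\in\A_\kappa$ true in $P_i$ and false outside $S$. Since $G_N$ preserves $S$, the disjunction of all $\pi\cdot B_i$ with $\pi\in G_N$ defines $S$.
\end{proof}

By Proposition~\ref{prop:sharp}, neither theorem survives if ``fewer than $\kappa$'' is relaxed to ``at most $\kappa$'' for a regular $\kappa$.

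We now look for formulas that are correct in every system. For an equivariant set $\Phi$ of formulas and a state $U$, put
\[\chi_\Phi(U)=\bigwedge\bigl(\{B\mid B\in\Phi,\ U\models B\}\cup\{\neg B\mid B\in\Phi,\ U\not\models B\}\bigr).\]
The conjuncts depend equivariantly on $U$, so this is a formula, supported by $\supp(U)$. It holds in exactly the states that agree with $U$ on $\Phi$. For a set $S$ of states, let $r(S)$ be the number of bisimilarity classes of states reachable from $S$, including those in $S$.

\begin{thm}[Characteristic formulas]\label{thm:char}
For every finitely supported set $S$ of states of $\T$ there is a formula $\Char(S)$ of size at most $\sigma+r(S)$ such that, for every state $Q$ of every system,
\[Q\models\Char(S)\quad\text{iff}\quad Q\sim P\text{ for some }P\in S.\]
If $S=\{P\}$, then no formula of size less than $\sigma+r(S)$ has this property.
\end{thm}
\begin{proof}
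\emph{Construction.} Let $\lambda=\sigma+r(S)$, and let $X$ be the set of states reachable from $G\cdot S$. It is equivariant and meets at most $\lambda$ classes, so its members are $\lambda^+$-narrow. By Theorem~\ref{thm:adequacy} there is an equivariant set $\Phi\supseteq\pred$ of at most $\lambda$ formulas, each of size at most $\lambda$, that separates any two non-bisimilar members of $X$. Write $\chi$ for $\chi_\Phi$. Choose an equivariant $X_0\subseteq X$ of at most $\lambda$ states that meets every class met by $X$. Define
\begin{align*}
L(U)&=\bigwedge\{\may{\alpha}\chi(U')\mid U\trans{\alpha}U'\}\ \wedge\ \bigwedge\Bigl\{[\alpha]\bigvee\{\chi(U')\mid U\trans{\alpha}U'\}\Bigm|\bn(\alpha)\fresh U\Bigr\},\\
\Inv&=\bigwedge\{\chi(U)\to L(U)\mid U\in X_0\},\\
\Alw&=\bigwedge_{n<\omega}\Box^n\Inv,\qquad\text{where }\Box B=\bigwedge\{[\alpha]B\mid\alpha\in\act\},\\
\Char(S)&=\Alw\wedge\bigvee\{\chi(P)\mid P\in S\}.
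\end{align*}
Every set displayed is an equivariant function of $U$, $\alpha$, $B$ or $S$, and hence is finitely supported. The formulas $\Box^n\Inv$ are equivariant, so the binders in $\Box$ capture nothing. The function $\chi$ takes at most $\lambda$ values on $X$, so the size is at most $\lambda$.

\emph{Correctness.} If a member of $X$ satisfies $\chi(U)$ with $U\in X_0$, it is bisimilar to $U$ and so satisfies $L(U)$. Thus $\Inv$ holds throughout $X$. As $X$ is closed under derivatives, so does $\Alw$. Hence $\Char(S)$ holds in every state bisimilar to a member of $S$.

For the converse, let $R(U,Q)$ mean that $U\in X$ and $Q\models\chi(U)\wedge\Alw$. This is equivariant and implies agreement on predicates. Given $R(U,Q)$, choose $U_0\in X_0$ with $U_0\sim U$. Then $\chi(U_0)=\chi(U)$, so $Q\models L(U_0)$. Let $\bn(\alpha)\fresh U,U_0,Q$. Every $\alpha$-derivative of $Q$ satisfies $\Alw$, so the two halves of $L(U_0)$ show that $U_0$ and $Q$ match on $\alpha$ up to $R$. Since $\chi$ is constant on bisimilarity classes, $U$ and $Q$ also match. Lemma~\ref{lem:fresh} gives $R\subseteq{\sim}$.

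\emph{Minimality.} Let $A$ hold in exactly the states bisimilar to $P$. Let $\T'$ be the subsystem given by Lemma~\ref{lem:small}. Then $P$ satisfies $A$ in $\T'$, so it is bisimilar to $P$ in $\T$. We claim that every $U$ reachable from $P$ in $\T$ is bisimilar to a state of $\T'$. Suppose that $U\sim U_0$ with $U_0$ in $\T'$, and $U\trans{\alpha}U'$. Choose $\pi\in G_{\supp(U)}$ with $\bn(\pi\cdot\alpha)\fresh U_0$. Then $\pi\cdot U'$ is bisimilar to a derivative $U_0'$ of $U_0$ in $\T'$, and $U'\sim\pi^{-1}\cdot U_0'$. The claim follows by induction, and gives $r(\{P\})\le\size{A}$.

Suppose that $\size{A}<\sigma$. Then some orbit $O$ of predicates or actions does not occur in $\sub(A)$. Modify $\T$ in two ways. In the first, no member of $O$ holds in a state or labels a transition. In the second, every predicate in $O$ holds everywhere, or every state $U$ has a loop for each $\alpha\in O$ with $\bn(\alpha)\fresh U$. Both versions of $P$ satisfy $A$, yet they are not bisimilar. This contradiction gives $\sigma\le\size{A}$.
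\end{proof}

\section{Expressive completeness across systems}\label{sec:uniform}

Many properties are not tied to one system. A \emph{global property} is a class $K$ of pairs $(\T,P)$, where $P$ is a state of $\T$. It is \emph{finitely supported} if for some finite $N$ it is closed under $(\T,P)\mapsto(\T,\pi\cdot P)$ for all $\pi\in G_N$. A formula \emph{separates $K$ from $K'$} if it is true throughout $K$ and false throughout $K'$.

\subsection{Describable properties}

Regard $(\T,P)$ as a first-order structure on the set of states. It has a unary function for each permutation, a unary relation for each predicate, a binary relation $\trans{\alpha}$ for each action, and a constant for $P$. Recall that $L_{\kappa\omega}$ is first-order logic with conjunctions of fewer than $\kappa$ formulas. The countable conjunction $\bigwedge_{\pi\in G_N}\pi\cdot x=x$ says that $N$ supports $x$. Hence freshness is definable, and for $\lambda\ge\sigma$ our structures are axiomatised by one sentence of $L_{\lambda^+\omega}$.

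\begin{defi}
A global property is \emph{$\lambda$-describable} if it is the class of reducts of the models of a sentence of $L_{\lambda^+\omega}$, which may use additional symbols and sorts.
\end{defi}

An ordinal $\gamma$ is \emph{pinned down} in $L_{\lambda^+\omega}$ if there is a sentence with a distinguished relation that is a well-order in all its models, and has order type at least $\gamma$ in one of them. Let $\delta(\lambda)$ be the least ordinal that is not pinned down. We use the classical facts that
\[\lambda^+\le\delta(\lambda)\le(2^\lambda)^+\qquad\text{and}\qquad\delta(\aleph_0)=\omega_1;\]
see \cite{LE,BK,SVV} and \cite[\S VII.5]{Shelah}. The ordinals below $\delta(\lambda)$ are closed under addition, as one sees by placing two models side by side. Write $\beth_\gamma(\mu)$ for the $\gamma$-th iterated exponential of $\mu$, and $\beth_\gamma=\beth_\gamma(\aleph_0)$. The cardinal $\beth_{\delta(\lambda)}$ is the Hanf number of $L_{\lambda^+\omega}$.

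\subsection{The optimal bound}

Define by recursion on ordinals the equivariant sets of formulas
\[\Phi_\gamma=\pred\cup\{\may{\alpha}\chi_{\Phi_\beta}(U)\mid\alpha\in\act,\ \beta<\gamma,\ U\text{ a state of any system}\}.\]
By induction $|\Phi_\gamma|\le\beth_\gamma(\sigma)$, and $\chi_{\Phi_\gamma}$ takes at most $\beth_{\gamma+1}(\sigma)$ values. Write $P\equiv_\gamma Q$ if $P$ and $Q$ agree on $\Phi_\gamma$. In that case they satisfy the same predicates, and they match on $\alpha$ up to $\equiv_\beta$ whenever $\beta<\gamma$ and $\bn(\alpha)\fresh P,Q$.

For lower bounds, let $a$ and $b$ be distinct actions with empty support. Define $Z_\beta(P,Q)$ to hold iff $P$ and $Q$ match on $a$ up to $Z_\gamma$ for all $\gamma<\beta$. Let $M_\beta$ be the global property of having an $a$-derivative and a $b$-derivative that are related by $Z_\beta$. Let $M$ be defined in the same way with $\sim$ in place of $Z_\beta$. These properties are equivariant and closed under bisimilarity, and $M\subseteq M_\beta$. Let $V_\beta$ be level $\beta$ of the cumulative hierarchy of sets.

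\begin{lem}\label{lem:lower}
If $A$ is true throughout $M$ and false outside $M_\beta$, then $\size{A}\ge|V_\beta|$.
\end{lem}
\begin{proof}
Make $V_\beta$ into a system with empty supports, no true predicates, and $x\trans{a}y$ iff $y\in x$. Then $Z_\beta$ is the identity on $V_\beta$. This follows by induction on $\beta$, since any two members of $V_\beta$ are subsets of $V_\gamma$ for some $\gamma<\beta$.

Suppose $\size{A}<|V_\beta|$. Then some $x\in V_\beta$ is not the unique state satisfying any member of $\sub(A)$. Add two new states $P$ and $Q$, each with $x$ as its only $a$-derivative. Let the set of $b$-derivatives be $V_\beta$ for $P$, and $V_\beta\setminus\{x\}$ for $Q$. By the choice of $x$, the two states agree on each $\may{b}B\in\sub(A)$. They clearly agree on all other modal formulas and on predicates, so they agree on $A$. But $P$ is in $M$ and $Q$ is outside $M_\beta$.
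\end{proof}

\begin{thm}[Uniform expressive completeness]\label{thm:uniform}
Let $\lambda\ge\sigma$. Let $K$ and $K'$ be $\lambda$-describable, with $K$ finitely supported, and suppose that no member of $K$ is bisimilar to a member of $K'$. Then a formula of size less than $\beth_{\delta(\lambda)}$ separates $K$ from $K'$.

If there are two actions with empty support, then $\beth_{\delta(\lambda)}$ cannot be replaced by any smaller cardinal.
\end{thm}
\begin{proof}
Write $\delta=\delta(\lambda)$. We first show that for some $\gamma<\delta$, no member of $K$ is $\equiv_\gamma$-equivalent to a member of $K'$. Suppose otherwise. Let $\Theta$ say that $(I,<)$ is a linear order, and that for each $i\in I$ the following are given:
\begin{itemize}
\item pairs $(\T_i,P_i)\in K$ and $(\T_i',Q_i)\in K'$;
\item equivariant relations $R_{ij}$ for $j\le i$ between the states of $\T_i$ and $\T_i'$, with $R_{ii}(P_i,Q_i)$.
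\end{itemize}
Let $\Theta$ further say that if $R_{ij}(P,Q)$, then $P$ and $Q$ satisfy the same predicates, and match on $\alpha$ up to $R_{ik}$ whenever $k<j$ and $\bn(\alpha)\fresh P,Q$. Treating the indices as extra arguments of the symbols, $\Theta$ is a sentence of $L_{\lambda^+\omega}$.

By assumption $\Theta$ has a model with $I=\delta$, in which $R_{ij}$ is $\equiv_j$. Since $\delta$ is not pinned down, it also has a model with an infinite descending sequence $i=j_0>j_1>\cdots$. There $\bigcup_nR_{ij_n}$ satisfies the hypothesis of Lemma~\ref{lem:fresh}. Hence $P_i\sim Q_i$, a contradiction.

With $\gamma$ as found, the formula
\[\bigvee\{\chi_{\Phi_\gamma}(P)\mid(\T,P)\in K\}\]
is well-formed because $K$ is finitely supported, and it separates $K$ from $K'$. Its size is at most $\beth_{\gamma+1}(\sigma)\le\beth_{\sigma+\gamma+1}<\beth_\delta$.

For optimality take $K=M$, which is described by adjoining a symbol for a bisimulation. Let $\beta<\delta$, and let $\Psi$ pin down $\beta+1$. Let $K'$ be the union of the complements of $M_\gamma$, over all $\gamma$ that are the position of an element in the well-order of some model of $\Psi$. To describe $K'$, adjoin a model of $\Psi$, an element of its order, and a ternary relation obeying the recursion for $Z_\gamma$. That recursion has a unique solution because the order is well-founded. Now $K$ is closed under bisimilarity and disjoint from $K'$, and $K'$ contains the complement of $M_\beta$. By Lemma~\ref{lem:lower} every separating formula has size at least $|V_\beta|$. Since $|V_{\omega+\beta}|=\beth_\beta$, these cardinals have supremum $\beth_\delta$.
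\end{proof}

\begin{cor}\label{cor:benthem}
Let $\kappa>\sigma$ be regular, and suppose there are two actions with empty support. The following are equivalent.
\begin{enumerate}
\item $\A_\kappa$ defines exactly those global properties that are finitely supported, closed under bisimilarity and definable in $L_{\kappa\omega}$.
\item $\kappa$ is strongly inaccessible.
\end{enumerate}
If $\sigma=\aleph_0$, then every such property definable in $L_{\omega_1\omega}$ is defined by a formula of size less than $\beth_{\omega_1}$, and this bound is optimal.
\end{cor}
\begin{proof}
Formulas of $\A_\kappa$ always define such properties. To see this, translate $\may{\alpha}B$ as the countable disjunction of $\exists y\,(x\trans{\alpha'}y\wedge B'(y))$ over all its representatives $\may{\alpha'}B'$.

If $\kappa$ is strongly inaccessible, a sentence of $L_{\kappa\omega}$ lies in $L_{\lambda^+\omega}$ for some $\lambda$ with $\sigma\le\lambda<\kappa$. Apply Theorem~\ref{thm:uniform} to the property and its complement, and note that $\beth_{\delta(\lambda)}<\kappa$.

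Otherwise $2^\lambda\ge\kappa$ for some $\lambda<\kappa$. Unfolding the recursion shows that $M_\beta$ is definable in $L_{\kappa\omega}$ for every $\beta<\kappa$. By Lemma~\ref{lem:lower}, a formula defining $M_{\lambda+1}$ has size at least $|V_{\lambda+1}|\ge 2^\lambda\ge\kappa$.

The last claim follows from Theorem~\ref{thm:uniform} with $\lambda=\aleph_0$, and from Lemma~\ref{lem:lower} for countable $\beta$.
\end{proof}

\section{Unobservable actions}\label{sec:weak}

From now on there is a silent action $\tau$ with empty support. Let $\Rightarrow$ be the reflexive and transitive closure of $\trans{\tau}$. The weak transition $P\stackrel{\hat\alpha}{\Rightarrow}P'$ means $P\Rightarrow P'$ if $\alpha=\tau$, and $P\Rightarrow\trans{\alpha}\Rightarrow P'$ otherwise; again we require $\bn(\alpha)\fresh P$. The \emph{weak formulas} of \cite[\S7.2]{PBE} are
\[A\quad::=\quad\textstyle\bigwedge X\quad|\quad\neg A\quad|\quad\wmay{\alpha}A\quad|\quad\wmay{\tau}(A\wedge\varphi)\]
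where $\wmay{\alpha}$ is the diamond for $\stackrel{\hat\alpha}{\Rightarrow}$. We treat the last two forms as primitive. In \cite{PBE} they abbreviate countable disjunctions, which makes no difference to sizes, or to $\A_\kappa$ for uncountable $\kappa$. By \cite[\S7.3]{PBE}, two states are weakly bisimilar iff they satisfy the same weak formulas, with no bound on conjunctions.

\begin{defi}
The system $\W(\T)$ has the states of $\T$, no predicates, and actions $\act\uplus\pred$, where predicates bind no names. It has a transition $P\trans{\alpha}P'$ when $P\stackrel{\hat\alpha}{\Rightarrow}P'$ in $\T$, and a transition $P\trans{\varphi}P'$ when $P\Rightarrow P'$ and $P'\vdash\varphi$ in $\T$.
\end{defi}

\begin{cor}
Theorems~\ref{thm:adequacy} and~\ref{thm:complete}, and the upper bounds in Theorems~\ref{thm:char} and~\ref{thm:uniform}, hold for weak bisimilarity and weak formulas, with derivatives taken in $\W(\T)$.
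\end{cor}
\begin{proof}
Read $\wmay{\alpha}A$ as $\may{\alpha}A$, and $\wmay{\tau}(A\wedge\varphi)$ as $\may{\varphi}A$. This identifies the weak formulas over $\T$ with the formulas over $\W(\T)$, and preserves validity. By weak and strong adequacy, weak bisimilarity in $\T$ is therefore bisimilarity in $\W(\T)$. Now apply the theorems to $\W(\T)$. For Theorem~\ref{thm:uniform}, note that each relation of $\W(\T)$ is $L_{\omega_1\omega}$-definable in $\T$, so $\W$ maps $\lambda$-describable properties to $\lambda$-describable properties.
\end{proof}

\section{State predicates versus actions}\label{sec:predicates}

The system $\Sl(\T)$ of \cite[\S8]{PBE} has the states of $\T$, no predicates, and actions $\act\uplus\pred$, where predicates bind no names. Its transitions are those of $\T$, together with a loop $P\trans{\varphi}P$ whenever $P\vdash\varphi$ in $\T$.

\begin{defi}
A \emph{translation} of a weak formula $A$ is a weak formula $B$ over the signature of $\Sl(\T)$ such that, for all systems $\T$ and states $P$,
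\[P\models_\T A\quad\text{iff}\quad P\models_{\Sl(\T)}B.\]
\end{defi}

The difficulty is that $\wmay{\varphi}$ allows silent steps after the loop, so it cannot test a formula in the very state where $\varphi$ holds.

\subsection{An inductive translation}

We locate that state by testing negative information before the loop and positive information after it. Every weak formula $A$ is a Boolean combination of its outermost modal subformulas. Let $H(A)$ be the set of these:
\[\textstyle H(\bigwedge X)=\bigcup_{B\in X}H(B),\qquad H(\neg A)=H(A),\qquad H(A)=\{A\}\text{ otherwise}.\]
Write $Y\Vdash A$ if $Y$ is a finitely supported subset of $H(A)$, and $A$ evaluates to true when the members of $Y$ are true and the other members of $H(A)$ are false.

\begin{defi}
The function $\tr$ commutes with $\bigwedge$, $\neg$ and $\wmay{\alpha}$, and
\[\tr\bigl(\wmay{\tau}(A\wedge\varphi)\bigr)=\bigvee_{Y\Vdash A}\wmay{\tau}\Bigl(\bigwedge_{E\in H(A)\setminus Y}\neg\tr(E)\ \wedge\ \wmay{\varphi}\bigwedge_{E\in Y}\tr(E)\Bigr).\]
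\end{defi}

The operations $H$ and $\Vdash$ are equivariant, and by induction so is $\tr$. Hence the inner conjunctions are supported by $\supp(A,Y)$ and the disjunction by $\supp(A,\varphi)$.

\begin{thm}\label{thm:translation}
For every weak formula $A$, the formula $\tr(A)$ is a translation of $A$, and $\size{\tr(A)}\le2^{\size{A}}$.
\end{thm}
\begin{proof}
Each member of $\sub(A)$ contributes at most $2^{\size{A}}$ new subformulas, which gives the bound. Correctness is by induction. The two systems have the same weak transitions for actions in $\act$, so only the case $\wmay{\tau}(A\wedge\varphi)$ needs an argument. We use that each $E\in H(A)$ is \emph{inherited backwards}: if $U\Rightarrow U'$ and $U'\models E$, then $U\models E$. This holds because $E$ begins with a weak modality.

Suppose that $P\Rightarrow P'$ and $P'\models_\T A\wedge\varphi$. The set $Y=\{E\in H(A)\mid P'\models_\T E\}$ is supported by $\supp(A,P')$, and $Y\Vdash A$. By induction, $P'$ and its $\varphi$-loop witness the disjunct for $Y$.

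Conversely, suppose that the disjunct for $Y$ holds in $P$. By induction there are states
\[P\Rightarrow P_1\Rightarrow P_2\Rightarrow P_3\qquad\text{with }P_2\vdash\varphi\]
such that, in $\T$, the state $P_1$ satisfies no member of $H(A)\setminus Y$ and $P_3$ satisfies every member of $Y$. Then $P_2$ inherits every member of $Y$ from $P_3$. It satisfies no other member of $H(A)$, since $P_1$ would inherit it. As $Y\Vdash A$, we get $P_2\models_\T A\wedge\varphi$.
\end{proof}

\subsection{The cost of translation}

In this subsection we assume that there are a predicate $\varphi$ and an action $a\neq\tau$, both with empty support. Nothing more is needed, so the results apply to a fixed finite signature.

\begin{thm}\label{thm:chain}
For every infinite cardinal $\lambda$ there is a weak formula $A_\lambda$ of size $\lambda$ with the following property. If $\mathcal C$ is any family of subsets of $\lambda$ that is linearly ordered by inclusion, then every translation of $A_\lambda$ has size at least $|\mathcal C|$.
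\end{thm}
\begin{proof}
Call $s\subseteq\lambda$ \emph{balanced} if for all $i<\lambda$ it contains both or neither of the ordinals $2i$ and $2i+1$. The system $\T$ has two disjoint kinds of states, all with empty support: the ordinals $u<\lambda$ and the sets $s\subseteq\lambda$. Its transitions are
\[u\trans{a}v\ \text{ for }v<u,\qquad s\trans{a}u\ \text{ for }u\in s,\qquad s\trans{\tau}s'\ \text{ for }s'\subseteq s.\]
The predicate $\varphi$ holds in exactly the unbalanced sets, and no other predicate holds anywhere. For a balanced set $t$, let $\T_t$ be the same system except that $\varphi$ also holds in $t$. Define
\begin{align*}
O_u&=\bigwedge_{v<u}\wmay{a}O_v\ \wedge\ \neg\wmay{a}\neg\bigvee_{v<u}O_v,\\
A_\lambda&=\wmay{\tau}\Bigl(\bigwedge_{i<\lambda}\bigl(\wmay{a}O_{2i}\leftrightarrow\wmay{a}O_{2i+1}\bigr)\ \wedge\ \varphi\Bigr).
\end{align*}
By induction, $u$ is the only ordinal that satisfies $O_u$. So a set $s$ satisfies $\wmay{a}O_u$ iff $u\in s$. Thus, in a set, $A_\lambda$ says that some balanced subset satisfies $\varphi$. It is false in $t$ in the system $\T$, and true in $t$ in the system $\T_t$.

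Suppose that $B$ is a translation of $A_\lambda$ with $\size{B}<|\mathcal C|$. Call a balanced set $t$ \emph{critical} for a formula $E$ if, in $\Sl(\T)$, it satisfies $\wmay{\tau}E$ while none of its unbalanced subsets does. Two balanced sets $t'\subsetneq t$ cannot both be critical for $E$. For if $u\in t\setminus t'$, then $t'\cup\{u\}$ is an unbalanced subset of $t$, and it inherits $\wmay{\tau}E$ from $t'$.

The sets $\{2i,2i+1\mid i\in c\}$ for $c\in\mathcal C$ form a chain of $|\mathcal C|$ balanced sets. Each $E\in\sub(B)$ has at most one critical set in this chain. So some $t$ in the chain is critical for no $E\in\sub(B)$.

We show by induction that each member of $\sub(B)$ holds in the same states of $\Sl(\T)$ and $\Sl(\T_t)$. The two systems differ only in the loop $t\trans{\varphi}t$. So the only case to check is that $P\models\wmay{\varphi}E$ holds in $\Sl(\T_t)$ by way of this loop. Then $P\Rightarrow t$, and by induction $t\models\wmay{\tau}E$ in $\Sl(\T)$. Since $t$ is not critical, some unbalanced $s\subseteq t$ satisfies $\wmay{\tau}E$ in $\Sl(\T)$. Now $P\Rightarrow s\trans{\varphi}s$ shows that $P\models\wmay{\varphi}E$ in $\Sl(\T)$.

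Hence $B$ has the same value at $t$ in both systems, whereas $A_\lambda$ does not. This is a contradiction.
\end{proof}

The Dedekind cuts of the rationals form a chain of size $2^{\aleph_0}$. So the worst-case cost of translating a countable formula is exactly $2^{\aleph_0}$. For general $\kappa$ we obtain the answer to the problem of \cite[\S8.3]{PBE}.

\begin{cor}\label{cor:open}
Let $\kappa$ be uncountable. Every weak formula of $\A_\kappa$ has a translation in $\A_\kappa$ if and only if $\kappa$ is strongly inaccessible. For regular $\kappa$ the same is true if translations need only be correct on systems with fewer than $\kappa$ states.
\end{cor}
\begin{proof}
If $\kappa$ is strongly inaccessible, use Theorem~\ref{thm:translation}. If $\kappa$ is singular, the weak formulas of $\A_\kappa$ and $\A_{\kappa^+}$ are equally expressive, and we may replace $\kappa$ by $\kappa^+$. So let $\kappa$ be regular and not strongly inaccessible.

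Let $\nu<\kappa$ be the least cardinal with $2^\nu\ge\kappa$. Let $D$ be the set of binary sequences of length less than $\nu$, and $\lambda=|D|$. By regularity $\lambda<\kappa$. For a binary sequence $x$ of length $\nu$, let $c_x$ consist of those $w\in D$ that differ from $x$ somewhere and have $0$ at the first difference. If $x$ precedes $y$ lexicographically, then $c_x\subsetneq c_y$. This gives a chain of $2^\nu\ge\kappa$ subsets of $D$. By Theorem~\ref{thm:chain}, the formula $A_\lambda\in\A_\kappa$ has no translation in $\A_\kappa$.

For the last claim, suppose that $A,B\in\A_\kappa$ disagree at a state of $\T$ and $\Sl(\T)$. Run the construction of Lemma~\ref{lem:small} for $A$ in $\T$ and for $B$ in $\Sl(\T)$ simultaneously. Restriction commutes with $\Sl$, so the formulas already disagree in a system with fewer than $\kappa$ states.
\end{proof}

\section{Related work}\label{sec:related}

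\topic{Nominal logics}
The framework, the hull construction and the translation problem are due to Parrow et al.~\cite{PBE}. Their adequacy and expressive completeness theorems are the cases $\kappa>\aleph_0+|\textsc{states}|$ of Theorems~\ref{thm:adequacy} and~\ref{thm:complete}. Orbit-finite connectives were introduced by Boja\'nczyk and Place~\cite{BP}. Klin and {\L}e{\l}yk~\cite{KL} use them in a $\mu$-calculus over Kripke models with atoms, which have no binding actions.

\topic{Adequacy and characteristic formulas}
Without names, the case $\kappa=\aleph_0$ of Theorem~\ref{thm:adequacy} is the theorem of Hennessy and Milner~\cite{HM}. The idea of restricting the branching of only one of the two states goes back to van Glabbeek~\cite{vG}. The shape of $\Char(S)$, a local description asserted at every depth, comes from the modal versions of Scott's theorem~\cite{vB96,BM}. Theorem~\ref{thm:char} adds finite support, binders and the exact size.

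\topic{Invariance in infinitary logic}
Barwise and van Benthem~\cite{BvB} proved invariance and interpolation theorems for bisimulation in $L_{\infty\omega}$; see also~\cite{vB99}. The upper bound in Theorem~\ref{thm:uniform} adapts their use of the undefinability of well-order. What we add is the nominal setting and the matching lower bound. Hella and Vilander~\cite{HV} used the finite levels of the cumulative hierarchy to prove a non-elementary succinctness gap between first-order and modal logic, and Lemma~\ref{lem:lower} is a transfinite relative of their example.

Countable conjunctions are studied by van Benthem and Bergstra~\cite{vBB} and by Sturm~\cite{Sturm}. Lemma~\ref{lem:lower} involves no names. So already for ordinary transition systems, a bisimulation-invariant formula of $L_{\omega_1\omega}$ need not be equivalent to a modal formula with countable conjunctions.

\section{Conclusion}\label{sec:conclusion}

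We have found optimal bounds for adequacy and expressive completeness of nominal Hennessy-Milner logic, both within one system and across all systems. We have also determined for which $\kappa$ state predicates can be translated into actions independently of the system. Unlike the main results of \cite{PBE}, these proofs have not been machine-checked.

Two quantitative questions remain open. First, the worst-case size of a translation of a formula of size $\lambda$ lies between $2^\lambda$ and $\ded\lambda$, the supremum of the sizes of chains of subsets of $\lambda$. These agree when $2^{<\lambda}=\lambda$, and so always under GCH, but they can consistently differ~\cite{Mitchell,CS}. Second, Theorem~\ref{thm:uniform} is optimal for describable properties. For properties defined in $L_{\lambda^+\omega}$ without additional symbols, our results place the optimal bound between $\beth_{\lambda^+}$ and $\beth_{\delta(\lambda)}$. This determines it for $\lambda=\aleph_0$, but not in general.

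\begin{thebibliography}{99}

\bibitem{BK} J.~Barwise and K.~Kunen. Hanf numbers for fragments of $L_{\infty\omega}$. \emph{Israel J. Math.} 10:306--320, 1971.

\bibitem{BM} J.~Barwise and L.~Moss. \emph{Vicious Circles}. CSLI Publications, 1996.

\bibitem{BvB} J.~Barwise and J.~van Benthem. Interpolation, preservation, and pebble games. \emph{J. Symbolic Logic} 64(2):881--903, 1999.

\bibitem{vB96} J.~van Benthem. \emph{Exploring Logical Dynamics}. CSLI Publications, 1996.

\bibitem{vB99} J.~van Benthem. Modality, bisimulation and interpolation in infinitary logic. \emph{Ann. Pure Appl. Logic} 96:29--41, 1999.

\bibitem{vBB} J.~van Benthem and J.~Bergstra. Logic of transition systems. \emph{J. Logic Lang. Inform.} 3:247--283, 1995.

\bibitem{BP} M.~Boja\'nczyk and T.~Place. Toward model theory with data values. In \emph{Proc. ICALP}, 2012.

\bibitem{CS} A.~Chernikov and S.~Shelah. On the number of Dedekind cuts and two-cardinal models of dependent theories. arXiv:1308.3099.

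\bibitem{vG} R.~van Glabbeek. Bounded nondeterminism and the approximation induction principle in process algebra. In \emph{Proc. STACS}, 1987.

\bibitem{HV} L.~Hella and M.~Vilander. Formula size games for modal logic and $\mu$-calculus. arXiv:1912.08715.

\bibitem{HM} M.~Hennessy and R.~Milner. Algebraic laws for nondeterminism and concurrency. \emph{J. ACM} 32(1):137--161, 1985.

\bibitem{KL} B.~Klin and M.~{\L}e{\l}yk. Scalar and vectorial $\mu$-calculus with atoms. \emph{Log. Methods Comput. Sci.} 15(4):5, 2019.

\bibitem{LE} E.~G.~K. Lopez-Escobar. On defining well-orderings. \emph{Fund. Math.} 59:13--21, 1966.

\bibitem{Mitchell} W.~Mitchell. Aronszajn trees and the independence of the transfer property. \emph{Ann. Math. Logic} 5:21--46, 1972.

\bibitem{PBE} J.~Parrow, J.~Borgstr\"om, L.-H. Eriksson, R.~Forsberg Gutkovas and T.~Weber. Modal logics for nominal transition systems. \emph{Log. Methods Comput. Sci.} 17(1):6, 2021. arXiv:1904.02564.

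\bibitem{Pitts} A.~M. Pitts. \emph{Nominal Sets: Names and Symmetry in Computer Science}. Cambridge University Press, 2013.

\bibitem{Shelah} S.~Shelah. \emph{Classification Theory}, second edition. North-Holland, 1990.

\bibitem{SVV} S.~Shelah, P.~V\"ais\"anen and J.~V\"a\"an\"anen. On ordinals accessible by infinitary languages. \emph{Fund. Math.} 186:193--214, 2005.

\bibitem{Sturm} H.~Sturm. Interpolation and preservation in $\mathcal{ML}_{\omega_1}$. \emph{Notre Dame J. Formal Logic} 39(2):190--211, 1998.

\end{thebibliography}

\end{document}
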